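\documentclass{article}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}

\title{Interpolation and Sampling on Finite Riemann Surfaces\\ from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\scb}{{\mathscr B}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\section{Introduction}

Seip and Wallst\'en \cite{s1,sw,s2} showed that interpolation and sampling in the Bargmann-Fock space and in the Bergman space of the disk are governed by density. A separated sequence is interpolating exactly when its upper density is below a critical value, and sampling exactly when its lower density is above that value. Berndtsson and Ortega Cerd\`a \cite{bo} proved sufficiency for general weights, and Schuster and Varolin \cite{sv} carried their results over to finite Riemann surfaces. Our aim is a simpler proof of the theorem of Schuster and Varolin, in which both halves come from one integration by parts.

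We first fix the setting. Let $X$ be a finite open Riemann surface. Thus $X$ is either the interior of a compact bordered surface, possibly with finitely many punctures (the \emph{hyperbolic} case), or a compact surface with finitely many punctures (the \emph{parabolic} case). In a coordinate $z$ we write $\di=\di/\di z$, $\dbar=\di/\di\bar z$, $\Delta=\di\dbar$, and $dm$ for Lebesgue measure. In the hyperbolic case, let $E<0$ be the Green's function and $R_X=1$. In the parabolic case, let $R_X=\infty$ and let $E$ be an Evans kernel: a symmetric function such that $E(z,\cdot)$ has Laplacian $\frac{\pi}{2}\delta_z$ and tends to $+\infty$ at the punctures. Put
$$
\rho_z(\zeta)=e^{E(z,\zeta)},\qquad D_r(z)=\{\rho_z<r\},\qquad
e^{-\nu(z)}=\lim_{\zeta\to z}\frac{\rho_z(\zeta)}{|\zeta-z|}.
$$
The \emph{fundamental metric} is $e^{-2\nu}|dz|^2$, with area element $dA=e^{-2\nu}dm$. A sequence $\Gamma\subset X$ is \emph{uniformly separated} if for some $\sigma\in(0,R_X)$, which we then fix, the sets $D_\sigma(\gamma)$, $\gamma\in\Gamma$, are disjoint.

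Given a smooth real function $\vp$, let $\scb^2$ and $\fb^2$ be the spaces of holomorphic functions $h$ and of sequences $s=(s_\gamma)$ for which
$$
\|h\|^2=\int_X|h|^2e^{-2\vp}dA\qquad\text{and}\qquad
\|s\|^2=\sum_{\gamma\in\Gamma}|s_\gamma|^2e^{-2\vp(\gamma)}
$$
are finite. We call $\Gamma$ \emph{interpolating} if each $s\in\fb^2$ is the restriction of some $h\in\scb^2$, and \emph{sampling} if $\|h|_\Gamma\|\asymp\|h\|$ on $\scb^2$. For a locally integrable $f:[0,R_X)\to[0,\infty)$, not almost everywhere zero, set
$$
I_r=\int_0^r tf(t)\,dt,\qquad
\Theta_r=\frac1{I_r}\sum_{\gamma\in\Gamma}f(\rho_\gamma)\,|\di\rho_\gamma|^2\,{\bf 1}_{D_r(\gamma)}.
$$
In the notation of \cite{sv}, $\Theta_r=\frac\pi2e^{-2\nu}\sum_\gamma\xi_r(\gamma,\cdot)$. The densities are
$$
D_f^+(\Gamma)=\limsup_{r\to R_X}\,\sup_X\frac{\Theta_r}{\Delta(\vp+\nu)},\qquad
D_f^-(\Gamma)=\liminf_{r\to R_X}\,\inf_X\frac{\Theta_r}{\Delta\vp}.
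$$

\begin{mthm}[Schuster-Varolin]\label{main}
Let $\Gamma$ be a uniformly separated sequence in a finite open Riemann surface $X$, and suppose $1/C\le e^{2\nu}\Delta\vp\le C$.
\begin{enumerate}
\item[(a)] If $e^{2\nu}\Delta(\vp+\nu)\ge1/C$ and $D_f^+(\Gamma)<1$, then $\Gamma$ is interpolating.
\item[(b)] If $D_f^-(\Gamma)>1$, then $\Gamma$ is sampling.
\end{enumerate}
\end{mthm}

We prove this in the more general form given by Theorems 3.2 and 3.3 of \cite{sv}, which allow other metrics. (We refer throughout to the arXiv version.) One correction is built into part (a). The introduction of \cite{sv} omits the curvature term $\Delta\nu$, although the term and the lower bound in (a) are both present in the theorem from which that statement is deduced. Without the term, the interpolation statement is false even in the unit disk. In Section \ref{examples} we determine the surfaces on which it is true as printed, and prove it for them too.

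Earlier work treats the two halves by different methods. In \cite{bo,sv} one interpolates by correcting a smooth interpolant $\eta$, solving a $\dbar$ equation with a weight $\vp+v$ that is singular on $\Gamma$. For sampling, \cite{sv} follows \cite{bo} and starts afresh. It regularizes $v$ by means of two new parameters, proves a second integral inequality, expands $h$ about each point of $\Gamma$, and absorbs the remainder using uniform Cauchy estimates. Forg\'acs and Varolin \cite{fv} also regularize in the ball. Ortega-Cerd\`a \cite{oc} obtained sharp results on bordered surfaces without punctures by reduction to the known theorems in the disk, using gluing and Beurling's weak limits. His $L^p$ interpolation theorem includes the curvature term. Varolin \cite{v1,v2} allows punctures and uses the Ohsawa-Takegoshi theorem, but treats only interpolation.

Our observation is that sampling needs no second construction. The elementary inequality
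$$
\int|\dbar w|^2e^{-2\Phi}dm\ \ge\ -2\int|w|^2e^{-2\Phi}\Delta\Phi\,dm
$$
gives interpolation by duality when $\Phi=-(\vp+\nu+v)$. Under the sampling hypothesis it has the right sign for $\Phi=\vp+v$. Let $\eta$ be the smooth interpolant of the samples of $h$, and take $w=h-\eta$. The result is
$$
\|h-\eta\|^2\lesssim\int|\dbar\eta|^2e^{-2(\vp+v)}dm\lesssim\|h|_\Gamma\|^2,
$$
and sampling follows. The functions $v$ and $\eta$ and the interpolation argument come from \cite{bo,sv}, and the inequality is classical. We have not found this derivation of sampling in the literature. A second simplification is that all the uniform geometry we need is read off from one formula for $\rho$.

The paper is arranged as follows. Section \ref{geometry} contains the geometry, Section \ref{metrics} the general statements, and Section \ref{inequality} the inequality. The proofs are in Section \ref{proofs}, apart from some reductions concerning punctures and general metrics, which are made in Section \ref{reductions}. Section \ref{examples} discusses the curvature term through examples.

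\section{Geometry of the fundamental metric}\label{geometry}

\subsection{A formula for the kernel}

Let $P$ be the set of punctures. In the hyperbolic case put $\hat X=X\cup P$, and let $Y$ be the double of $\hat X$, with reflection $z\mapsto z^*$. In the parabolic case put $\hat X=X$ and $Y=X\cup P$. Give the compact surface $Y$ a smooth conformal metric, invariant under the reflection if there is one, with distance $d$ and area measure $\omega$ of mass $1$. Let $k(z,\zeta)$ be the solution of $\Delta_\zeta k=\frac\pi2(\delta_z-\omega)$ with mean zero. It is symmetric and smooth off the diagonal, and $k-\log|z-\zeta|$ is smooth in coordinates \cite[Chapter II]{lang}. Hence $q=e^k$ is Lipschitz on $Y\times Y$, and $q\asymp d$. We have
\begin{align}
\rho_z(\zeta)&=\frac{q(z,\zeta)}{q(z^*,\zeta)}, & \ell(z)&:=q(z^*,z) &&\text{(hyperbolic case)},\label{hyp}\\
\rho_z(\zeta)&=\frac{q(z,\zeta)}{\sqrt{\ell(z)\ell(\zeta)}}, & \ell(z)&:=c\prod_{p\in P}q(z,p)^{2\lambda_p} &&\text{(parabolic case)},\label{par}
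\end{align}
with constants $c,\lambda_p>0$ and $\sum\lambda_p=1$. Indeed, the logarithm of the first quotient is harmonic in $\zeta$ except for the correct pole, and vanishes on the border. For the second, B\^ocher's theorem gives $E(z,\cdot)$ a logarithmic pole at $p$, with some coefficient $-\lambda_p(z)$. Being a flux, $\lambda_p(z)$ is harmonic in $z$. It is positive, hence constant, and $\sum\lambda_p=1$ by Stokes' theorem. The logarithms of the two sides then differ by a symmetric function that is harmonic on $Y$ in each variable, that is, by a constant.

In both cases $\rho$ and $\nu$ are defined on $\hat X$, and the fundamental metric is comparable to $\ell^{-2}$ times the metric of $Y$. Call a puncture \emph{short} if $X$ is parabolic and $\lambda_p<\frac12$. Away from the short punctures, $\ell$ is Lipschitz on $Y$.

\subsection{Uniform disks}

Fix a finite holomorphic atlas of $Y$ with bi-Lipschitz charts. For small $\ve>0$, let $B_z$ be a coordinate disk of center $z$ and radius $\ve\ell(z)$, and let $\frac12B_z$ be the concentric disk of half the radius. We identify $B_z$ with the unit disk $\D$ by rescaling.

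\begin{lem}\label{geo}
Let $0<r<R_X$, and let $K\subset\hat X$ have no short puncture in its closure. If $\ve$ is fixed small enough, the following hold uniformly for $z\in K$.
\begin{enumerate}
\item[(a)] $B_z\subset D_r(z)$, and on $D_r(z)$ we have $\ell\asymp\ell(z)$ and $\rho_z\asymp d(z,\cdot)/\ell(z)$. In particular $\rho_z\gtrsim1$ outside $\frac12B_z$.
\item[(b)] On $B_z=\D$ the fundamental metric is comparable to the Euclidean metric. In the fundamental metric, $D_r(z)$ has area $\asymp1$ and diameter $\lesssim1$.
\item[(c)] If $K=\Gamma$ is uniformly separated, the sets $D_r(\gamma)$ have bounded overlap in $\hat X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $|\ell(z)-\ell(\zeta)|\lesssim q(z,\zeta)$ for $z\in K$ and $\zeta\in Y$. Since $q$ is also Lipschitz, both comparisons hold on $B_z$, with constants independent of small $\ve$. This gives the inclusion. Now let $\zeta\in D_r(z)$. In the parabolic case
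$$
|\ell(z)-\ell(\zeta)|\lesssim q(z,\zeta)<r\sqrt{\ell(z)\ell(\zeta)},
$$
so $\ell(\zeta)\asymp\ell(z)$. In the hyperbolic case
$$
(1-r)\,q(z^*,\zeta)\le q(z^*,\zeta)-q(z,\zeta)\lesssim\ell(z)\lesssim q(z^*,\zeta)+q(z,\zeta)\le2q(z^*,\zeta),
$$
so $q(z^*,\zeta)$ is comparable to $\ell(z)$, and by symmetry to $\ell(\zeta)$. Now use (\ref{hyp}) and (\ref{par}).

(b) Only the diameter bound is not immediate from (a), and by compactness we may take $z$ near the border or a puncture. There $\ell$ is comparable to a power of the distance to the boundary. Join $z$ to $\zeta\in D_r(z)$ by a segment in a half-disk chart, or by a radial segment and a circular arc in a punctured disk. This path has length $\lesssim d(z,\zeta)\lesssim\ell(z)$ in $Y$, and $\ell\gtrsim\ell(z)$ along it.

(c) Take $\ve$ so small that $B_\gamma\subset D_\sigma(\gamma)$. By (a), the disks $B_\gamma$ with $\zeta\in D_r(\gamma)$ are disjoint, have radius $\asymp\ell(\zeta)$, and lie within distance $O(\ell(\zeta))$ of $\zeta$. Compare areas in $Y$.
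\end{proof}

\section{The theorems for general metrics}\label{metrics}

Let $\Gamma$ be uniformly separated and let $e^{2\nu}\Delta\vp\asymp1$. Given a smooth metric $g=e^{-2\psi}|dz|^2$, put $u=\psi-\nu$, so that its area element is $dA_g=e^{-2u}dA$. We now define $\scb^2$ and $\fb^2$ by the norms
$$
\|h\|^2=\int_X|h|^2e^{-2\vp}dA_g,\qquad
\|s\|^2=\sum_{\gamma\in\Gamma}|s_\gamma|^2e^{-2\vp(\gamma)}A_g(D_\sigma(\gamma)),
$$
and we use the first norm for non-holomorphic functions as well. Let
$$
\kappa=\Delta(\vp+\psi+2u)-2|\di u|^2 .
$$
In \cite{sv}, $e^{2\nu}\kappa$ is written $e^{2\nu}\Delta\vp+\tau_\psi$.

\begin{thm}\label{interp}
Suppose $e^\nu|\di u|\lesssim1$ and $e^{2\nu}\kappa\gtrsim1$. If $\limsup_{r\to R_X}\sup_X\Theta_r/\kappa<1$, then $\Gamma$ is interpolating.
\end{thm}

\begin{thm}\label{samp}
Suppose $u\ge0$ and $2|\di u|^2\le\Delta u$. If $D_f^-(\Gamma)>1$, then $\Gamma$ is sampling.
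\end{thm}

We use the density hypotheses only to fix $r<R_X$ and $\delta>0$ such that, everywhere on $X$,
\begin{align}
\kappa-\Theta_r&\ge\delta e^{-2\nu}&&\text{in Theorem \ref{interp}},\label{I}\\
\Theta_r-\Delta\vp&\ge\delta e^{-2\nu}&&\text{in Theorem \ref{samp}}.\label{S}
\end{align}
The next proposition is proved in Section \ref{reductions}. It has no content when $u=0$ and $X$ is a bordered surface without punctures or a compact surface with one puncture.

\begin{prop}\label{red}
\begin{enumerate}
\item[(a)] In Theorem \ref{interp}, $\Gamma$ does not accumulate at a short puncture. In Theorem \ref{samp}, there are no short punctures.
\item[(b)] In proving Theorem \ref{samp} we may assume that $e^\nu|\di u|\lesssim1$ and, if $X$ is hyperbolic, that $|h|e^{-\vp}$ is bounded near $P$ for each $h\in\scb^2$.
\end{enumerate}
\end{prop}

In both theorems, then, Lemma \ref{geo} applies with $K=\Gamma$, and $u$ is Lipschitz for the fundamental metric. By part (b) of the lemma,
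\begin{equation}\label{area}
e^{-2u}\asymp A_g(D_\sigma(\gamma))\quad\text{on }D_\sigma(\gamma).
\end{equation}
In particular, Theorem \ref{main} is the case $u=0$ of Theorems \ref{interp} and \ref{samp}.

\section{An inequality for $\dbar$}\label{inequality}

The following is the one-variable Carleman-H\"ormander estimate \cite{h}, twisted by $u$ in the manner of Donnelly-Fefferman \cite{df} and Ohsawa \cite{o}. Compare \cite[Section 4]{sv}.

\begin{lem}\label{key}
Suppose $e^\nu|\di u|\le M$. Let $\Phi$ be a real $C^1$ function on an open set $\Omega\subset X$, with $\Delta\Phi\in L^1_{\rm loc}(\Omega)$ and
\begin{equation}\label{curv}
2\Delta u-2|\di u|^2-\Delta\Phi\ge\delta e^{-2\nu}.
\end{equation}
Then for all $w\in C_0^\infty(\Omega)$,
\begin{equation}\label{est}
\int|w|^2e^{-2\Phi}dA\le C_{\delta,M}\int|\dbar w|^2e^{-2\Phi}dm .
\end{equation}
\end{lem}

\begin{proof}
Put $V=we^{-\Phi}$ and $a=\Phi-2u$. Then
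$$
|\dbar V+V\dbar a|^2-|\di V-V\di a|^2=|\dbar V|^2-|\di V|^2+2\re\big(\di a\;\dbar|V|^2\big).
$$
By Stokes' theorem the right side has integral $-2\int|V|^2\Delta a\,dm$. Since $\dbar V+V\dbar a=e^{-\Phi}\dbar w-2V\dbar u$, hypothesis (\ref{curv}) gives
$$
\int\big(4|\di u|^2+2\delta e^{-2\nu}\big)|V|^2dm
\le(1+t^{-1})\int|\dbar w|^2e^{-2\Phi}dm+4(1+t)\int|\di u|^2|V|^2dm
$$
for every $t>0$. Choose $t$ with $4tM^2\le\delta$.
\end{proof}

\section{Proofs of Theorems \ref{interp} and \ref{samp}}\label{proofs}

\subsection{The singular weight and the smooth interpolant}

Let $\Omega=X\setminus\Gamma$. Fix $\ve$ so small that $B_\gamma\subset D_\sigma(\gamma)\setminus P$ for all $\gamma$. This is possible because, by Lemma \ref{geo}(c), $\Gamma$ has no limit point in $\hat X$. Define
$$
v=-\frac1{I_r}\sum_{\gamma\in\Gamma}\int_0^r\log^+\!\Big(\frac t{\rho_\gamma}\Big)\,tf(t)\,dt\ \le\ 0 .
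$$

\begin{lem}\label{weight}
On $\hat X\setminus\Gamma$ the function $v$ is $C^1$ and $\Delta v=-\Theta_r$. Near each $\gamma$ we have $v=\log\rho_\gamma+O(1)$. Outside $\bigcup\frac12B_\gamma$, $v$ is bounded.
\end{lem}

\begin{proof}
The term indexed by $\gamma$ is $J(\log\rho_\gamma)$, where $J(x)=0$ for $x\ge\log r$ and $J'(x)=I_r^{-1}\int_{e^x}^rtf(t)\,dt$ for $x\le\log r$. As $\log\rho_\gamma$ is harmonic off $\gamma$, the chain rule gives the first assertion. To justify it for discontinuous $f{\bf 1}_{[0,r)}$, approximate in $L^1$ and use the coarea formula
\begin{equation}\label{coarea}
\int_{D_r(\gamma)}f(\rho_\gamma)|\di\rho_\gamma|^2dm=\frac\pi2\int_0^rtf(t)\,dt .
\end{equation}
The second assertion holds because $tf(t)\log t$ is integrable on $(0,r)$. For the third, each term is at most $\log^+(r/\rho_\gamma)$ in absolute value, so Lemma \ref{geo}(a) and (c) apply.
\end{proof}

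\begin{lem}\label{eta}
We have $\|h|_\Gamma\|\lesssim\|h\|$ for $h\in\scb^2$. For each $s\in\fb^2$ there is a smooth function $\eta$, holomorphic near $\Gamma$, such that $\eta|_\Gamma=s$ and
$$
\|\eta\|^2+\int_X|\dbar\eta|^2e^{-2(\vp+u+v)}dm\lesssim\|s\|^2 .
$$
\end{lem}

\begin{proof}
On $B_\gamma=\D$ the function $\Delta\vp$ is uniformly bounded, and hence so is its logarithmic potential. Thus $\vp$ is harmonic up to a bounded error, and there is a holomorphic $F_\gamma$ on $B_\gamma$ with
$$
F_\gamma(\gamma)=0,\qquad|\vp-\vp(\gamma)-\re F_\gamma|\lesssim1 .
$$
The sub-mean value inequality for $|he^{-F_\gamma}|^2$, together with (\ref{area}), gives the first claim. Next fix $\chi\in C_0^\infty(\D)$ equal to $1$ on $\frac12\D$, let $\chi_\gamma$ be its copy on $B_\gamma$, and set
$$
\eta=\sum_{\gamma\in\Gamma}s_\gamma\chi_\gamma e^{F_\gamma}.
$$
Since $v$ is bounded where $\dbar\eta\neq0$, the disk $B_\gamma$ contributes $O(|s_\gamma|^2e^{-2\vp(\gamma)-2u(\gamma)})$ to each of the two integrals. Now sum, using (\ref{area}).
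\end{proof}

\subsection{Proof of Theorem \ref{interp}}\label{interp-proof}

Every holomorphic line bundle on an open Riemann surface is trivial \cite[\S30]{forster}, so $X$ carries a holomorphic $1$-form without zeros. Take its local primitives as coordinates. They differ by translations, so $\dbar$, $dm$, $\nu$ and $\psi$ are globally defined.

By (\ref{I}), the function $\Phi=-(\vp+\psi+v)$ satisfies (\ref{curv}) on $\Omega$. Let $s\in\fb^2$, and take $\eta$ from Lemma \ref{eta}. For $w\in C_0^\infty(\Omega)$, the Cauchy-Schwarz inequality and (\ref{est}) give
$$
\Big|\int w\,\dbar\eta\,dm\Big|^2\lesssim\|s\|^2\int|w|^2e^{2(\vp+u+v)}dm\lesssim\|s\|^2\int|\dbar w|^2e^{2(\vp+\psi+v)}dm .
$$
The Hahn-Banach and Riesz theorems therefore provide a function $U$ with
$$
\dbar U=\dbar\eta\ \text{ on }\Omega,\qquad\int|U|^2e^{-2(\vp+v)}dA_g\lesssim\|s\|^2 .
$$
In a punctured neighborhood of $\gamma$, the function $U/(z-\gamma)$ is holomorphic and square integrable. So $U$ extends holomorphically across $\gamma$, with $U(\gamma)=0$. Since $v\le0$, we conclude that $h=\eta-U$ lies in $\scb^2$ and restricts to $s$. \qed

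\subsection{Proof of Theorem \ref{samp}}

By (\ref{S}) and the hypothesis $2|\di u|^2\le\Delta u$, the function $\Phi=\vp+u+v$ satisfies (\ref{curv}) on $\Omega$. Let $h\in\scb^2$ and $s=h|_\Gamma$, and take $\eta$ from Lemma \ref{eta}. Applying (\ref{est}) to $w=h-\eta$, we get
$$
\|h-\eta\|^2\le\int|w|^2e^{-2\Phi}dA\lesssim\int|\dbar\eta|^2e^{-2\Phi}dm\lesssim\|s\|^2 .
$$
Hence $\|h\|\le\|h-\eta\|+\|\eta\|\lesssim\|s\|$. The reverse inequality is in Lemma \ref{eta}.

It remains to justify (\ref{est}) for this $w$, which does not have compact support. By Fatou's lemma it suffices to find $\theta_n\in C_0^\infty(\Omega)$ with $0\le\theta_n\le1$, $\theta_n\to1$ pointwise, and
\begin{equation}\label{cut}
\int|w|^2e^{-2\Phi}|\dbar\theta_n|^2dm\to0 .
\end{equation}
There are no short punctures, so $\ell$ is Lipschitz, and $L=-\log\ell$ is a smooth exhaustion of $\hat X$ with $e^\nu|\di L|\lesssim1$. Adding $\sum\chi_\gamma\,(L(\gamma)-L)$ preserves these properties and makes $L$ constant on each $\frac12B_\gamma$. Let $\theta_n=\theta(L/n)$, where $\theta\in C_0^\infty(\R)$ and $0\le\theta\le1=\theta(0)$. Then $v$ is uniformly bounded where $\dbar\theta_n\ne0$, so the integral in (\ref{cut}) is $O(n^{-2}\|w\|^2)$.

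The support of $\theta_n$ is compact in $\hat X$ and contains finitely many points of $\Gamma\cup P$. Near each of them $|w|e^{-\Phi}$ is bounded: at $\Gamma$ because $w$ vanishes there, and at $P$ by Proposition \ref{red}(b). Points have zero capacity. We may therefore multiply $\theta_n$ by a cutoff that vanishes near these points, equals $1$ at distance more than $1/n$ from them, and has arbitrarily small Dirichlet integral. This preserves (\ref{cut}). \qed

\section{Proof of Proposition \ref{red}}\label{reductions}

\subsection{Short punctures}

Let $p$ be a short puncture, $\lambda=\lambda_p$, and $z$ a coordinate on $Y$ centered at $p$. By (\ref{par}), near $p$ we have
\begin{equation}\label{local}
E(z,\zeta)=\log\frac{|z-\zeta|}{|z\zeta|^{\lambda}}+\text{smooth},\qquad\nu=2\lambda\log|z|+\text{smooth},
\end{equation}
and $D_r(z)$ shrinks to $p$ as $z\to p$.

In Theorem \ref{interp} we have $\Theta_r\le\Delta(\vp+\nu)+3\Delta u$. The first term is $O(|z|^{-4\lambda})$, hence integrable near $p$. Since $|\di u|\lesssim|z|^{-2\lambda}$, Stokes' theorem bounds the integral of $\Delta u$ over $t<|z|<t_0$ as $t\to0$. So $\Theta_r$ is integrable near $p$. By (\ref{coarea}), each $\gamma$ close to $p$ contributes $\pi/2$ to its integral, so there are only finitely many such $\gamma$.

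In Theorem \ref{samp} we have $\Theta_r>0$ everywhere. Thus every $D_r(z)$ meets $\Gamma$, and we can let $\gamma\to p$ in $\Gamma$. The meromorphic function
$$
2\di\log\rho_\gamma(z)=\frac1{z-\gamma}-\frac\lambda z+O(1)
$$
has, by Rouch\'e's theorem, a zero $x\sim-\lambda\gamma/(1-\lambda)$. Since $\gamma$ contributes nothing to $\Theta_r(x)$, there is another point $\gamma'\in\Gamma\cap D_r(x)$. Put $a=|\gamma|\asymp|x|$ and $b=|\gamma'|$. Both tend to $0$, and by (\ref{local}),
$$
\Lambda:=\frac{a+b}{(ab)^\lambda}\lesssim\frac{|x-\gamma'|+\sqrt{ab}}{(ab)^\lambda}\lesssim r+1 .
$$
On the circle $|z|=\sqrt{ab}$, formula (\ref{local}) gives $\rho_\gamma^2\lesssim a^{1-2\lambda}\Lambda\to0$ and $\rho_{\gamma'}^2\lesssim b^{1-2\lambda}\Lambda\to0$. So $D_\sigma(\gamma)$ eventually meets $D_\sigma(\gamma')$, a contradiction. This proves (a).

\subsection{Equivalent norms}

The hypotheses of Theorem \ref{samp} say that $W=e^{-2u}$ is superharmonic and $0<W\le1$. If $X$ is parabolic, then $W$ is constant and (b) holds. So let $X$ be hyperbolic. Then $W$ extends superharmonically to $\hat X$, and $W\asymp1$ near $P$. We change $\vp$ and then $W$, keeping the hypotheses and replacing both norms by equivalent ones.

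\medskip
\noindent\emph{The weight.} Near $p\in P$ the Laplacian of $\vp$ is bounded. Hence $\vp=\log|H|+\alpha\log|z|+O(1)$, where $0\le\alpha<1$ and $H$ is holomorphic and zero-free on a punctured disk. Replace $\vp$ by $\vp-\alpha E(p,\cdot)$. This does not change $\Delta\vp$ on $X$, and the change in $\vp$ is bounded away from $p$, in particular on $\Gamma$. If $h$ has finite norm for either weight, then $h/H$ is square integrable, hence holomorphic, at $p$. As $|z|^{-2\alpha}$ is integrable, the maximum principle bounds the contribution of a small disk about $p$ to either norm by a multiple of the contribution of a surrounding annulus. So the norms are equivalent, and for the new weight $|h|e^{-\vp}\asymp|h/H|$ is bounded near $p$.

\medskip
\noindent\emph{The metric.} By the Riesz decomposition, $W=W_0+\int G_y\,d\mu(y)$ on $\hat X$, where $W_0\ge0$ is harmonic, $\mu\ge0$ and $G_y=-\log\rho_y$. Set
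$$
\tilde G_y=\tfrac12(1-\rho_y^2)\le G_y,\qquad e^{-2\tilde u}=W_0+\int\tilde G_y\,d\mu(y)\le W .
$$
We use Lemma \ref{geo} with $K=\hat X$. On any $B_z=\D$ we have $\rho_y=|Q|$ for a holomorphic map $Q:\D\to\D$. Thus $\tilde G_y$ is superharmonic, and by the Schwarz-Pick lemma and Cauchy's estimates, each of its derivatives at $z$ is $O(\tilde G_y(z))$, uniformly in $y$ and $z$. Harnack's inequality gives the same for $W_0$. So $\tilde u$ is smooth, satisfies the hypotheses of Theorem \ref{samp}, and has $e^\nu|\di\tilde u|\lesssim1$.

To compare the norms, let $h\in\scb^2$ and $S=|h|^2e^{-2\vp}$. It suffices to show that, uniformly in $y$,
$$
\int_XSG_y\,dA\lesssim\int_XS\tilde G_y\,dA\qquad\text{and}\qquad
\int_{D_\sigma(\gamma)}G_y\,dA\lesssim\int_{D_\sigma(\gamma)}\tilde G_y\,dA,
$$
since we can then integrate against $\mu$. By Lemma \ref{geo} we have $G_y\lesssim\tilde G_y$ outside $\frac12B_y$, while $\int_{B_y}G_y\,dA\lesssim1$ and $\tilde G_y\gtrsim1$ on $B_y$. For a fixed large $C$, the function $Se^{C|z|^2}$ is subharmonic on $B_y=\D$, the punctures being removable because $S$ is bounded near them. Hence $\sup_{\frac12B_y}S\lesssim\int_{B_y}S\,dA$, and the first estimate follows. For the second we may assume that $B_y$ meets $D_\sigma(\gamma)$. Then $\tilde G_y\gtrsim1$ on $D_\sigma(\gamma)$, because this set has bounded diameter and $\log\tilde G_y$ has bounded gradient. This proves (b). \qed

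\section{Examples}\label{examples}

We finish with the interpolation statement as printed in the introduction of \cite{sv}. For $\Gamma$ uniformly separated and $e^{2\nu}\Delta\vp\asymp1$, it reads:
\begin{equation}\tag{$*$}
\text{if }\ \limsup_{r\to R_X}\,\sup_X\frac{\Theta_r}{\Delta\vp}<1,\ \text{ then $\Gamma$ is interpolating.}
\end{equation}
We show that $(*)$ holds for all $\vp$, $f$ and $\Gamma$ exactly when $X$ is parabolic and has either genus zero or infinite area in the fundamental metric. Nothing above depends on this section.

\subsection{Hyperbolic surfaces}

In the unit disk, $\nu=\log(1-|z|^2)$. Take $\vp=-\nu/2$, $\Gamma=\{0\}$ and $f(t)=(1-t^2)^{-2}$. Then $e^{2\nu}\Delta\vp=\frac12$ and $\Theta_r/\Delta\vp\le(1-r^2)/r^2\to0$. But
$$
\|h\|^2=\int_\D\frac{|h|^2\,dm}{1-|z|^2}
$$
is infinite unless $h=0$, so $(*)$ fails. The same computation works on any hyperbolic $X$. Take $\Gamma=\{o\}$ and $\vp=-\frac12\log(1-\rho_o^2)+\vp_1$, with $\vp_1$ smooth and strictly subharmonic near the closure of $X$ in $Y$. A Laurent expansion in a collar of the border shows that $\scb^2=\{0\}$.

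\subsection{Parabolic surfaces}

In genus zero, $\nu=2\sum\lambda_p\log|z-p|+\text{const}$ in an affine coordinate in which $\infty\notin P$. So $\Delta\nu=0$, and $(*)$ is Theorem \ref{main}(a).

Suppose $X$ has infinite area, and fix $r$ and $\delta$ with $\Delta\vp-\Theta_r\ge2\delta e^{-2\nu}$. Choose $\beta\in C_0^\infty(X)$ with $|\beta|\le\delta$ and $\int\beta\,dA=\int_X\Delta\nu\,dm$. The form $\Delta\nu\,dm$ extends smoothly to $Y$, so there is a smooth function $b$ on $Y$ with $\Delta(\nu+b)=\beta e^{-2\nu}$ on $X$. Since $\Theta_r\le\Delta\vp$, the sequence $\Gamma$ again does not accumulate at a short puncture. As $b$ is bounded, the argument of Section \ref{interp-proof} with $\Phi=-(\vp+\nu+b+v)$ proves $(*)$.

Finally, suppose $X$ has finite area and positive genus. Let $\Gamma$ consist of two points and let $f\in C_0^\infty(0,\infty)$, so that for large $r$ we have $\Theta_r=\Theta$, a fixed smooth density with compact support and mass $\pi$. Choose $c>0$ so that $\frac54\Theta+ce^{-2\nu}$ has mass $3\pi/2$. Fix $p_0\in P$ and solve
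$$
\Delta\vp=\tfrac54\Theta+ce^{-2\nu}-\tfrac\pi2\Big(\delta_{p_0}+2\sum_{p\in P}\lambda_p\delta_p\Big)
$$
on $Y$. The hypotheses of $(*)$ hold. However, $e^{-2\vp}dA\asymp d(\cdot,p_0)^2\,\omega$, so the elements of $\scb^2$ are meromorphic on $Y$ with at most one simple pole. They are therefore constant, and $(*)$ fails.

\end{document}
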